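# Cyclic shifts in Coxeter groups: a short proof by counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Marquis's theorem on minimal length elements in the conjugacy classes of an arbitrary Coxeter group. We repeatedly replace a point $x$ of the Tits cone by a weighted average of $x$ and $wx$, and count sign changes along each $w$-orbit of roots. The proof uses only textbook facts about the reflection representation. In particular it proves the Geck–Pfeiffer theorem for finite groups instead of assuming it.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with length function $\ell$. If $u=s_1\cdots s_k$ is a reduced expression, then $s_2\cdots s_ks_1$ and $s_ks_1\cdots s_{k-1}$ are *cyclic shifts* of $u$. Write $u\to v$ if $v$ is obtained from $u$ by a possibly empty sequence of cyclic shifts. Call $u$ *cyclically reduced* if $u\to v$ implies $\ell(v)=\ell(u)$, and *straight* if $\ell(u^k)=k\ell(u)$ for all $k\ge1$.

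Two elements $u,v$ of the same length are *elementarily tightly conjugate* if one of the following holds:

* (i) $v=sus$ for some $s\in S$;
* (ii) $u$ normalises a finite standard parabolic subgroup $W_I$, and $v=h^{-1}uh$ for some $h\in W_I$ such that $\ell(h^{-1}u)$ or $\ell(uh)$ equals $\ell(h)+\ell(u)$.

Elements joined by a chain of such moves are *tightly conjugate*. If $u\to v$ and $\ell(u)=\ell(v)$, then also $v\to u$, and $u,v$ are tightly conjugate by moves of type (i).

**Theorem** (Marquis [M21, Theorem A]). *Let $\mathcal O$ be a conjugacy class of $W$, and let $\mathcal O_{\min}$ be its set of elements of minimal length.*

1. *For every $u\in\mathcal O$ there is $v\in\mathcal O_{\min}$ with $u\to v$.*
2. *Any two elements of $\mathcal O_{\min}$ are tightly conjugate.*
3. *If $\mathcal O$ contains a straight element, then $u\to v$ for all $u,v\in\mathcal O_{\min}$.*

### Previous proofs

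For finite $W$, the theorem is due to Geck and Pfeiffer [GP93], and its twisted version to Geck, Kim and Pfeiffer [GKP]. Both proofs go case by case and use a computer. He and Nie gave a case-free proof, using a gradient flow and induction over twisted parabolic subgroups [HN12]. They then treated affine groups, with strong conjugation in place of tight conjugation [HN14].

Marquis [M21] proved the general case, settling a conjecture of Cohen [Coh, Conjecture 2.18]. He treats elements of finite and infinite order separately, and takes as input:

* the twisted theorem for finite groups;
* the CAT(0) geometry of the Davis complex and its walls;
* his earlier results on straight elements and elements of finite order [M14];
* results on normalisers and conjugacy of parabolic subgroups, and on parabolic closures.

Later work, such as the finer description of conjugacy classes in [M25] and the basis theorem for cocenters in [HS], builds on his theorem. I know of no other proof for general $W$.

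### What is new

The contribution of this paper is the proof. It gives all three statements for all Coxeter groups and uses none of the four inputs above. It has no induction on the group, and no case distinction by the type of $W$ or the order of the element.

The length of a conjugate of $w$ is a sum, over the $w$-orbits of roots $\alpha$, of counts of sign changes in the sequences $k\mapsto\alpha(w^kx)$. Averaging $x$ with $wx$ performs cyclic shifts on a cyclically reduced conjugate. It also smooths these sequences. After enough smoothing, each count takes a value independent of the generic starting point $x$, and this proves (1). Smoothing a segment instead of a point leads to (2) and (3).

Several ideas are borrowed. Indexing conjugates by chambers, and using linear dynamics to select the smallest rotation angle, come from [HN12]. Sorting roots by the behaviour of the sequences $\alpha(w^kx)$ is due to Krammer [Kra]. Comparing two minimal chambers along a segment, one crossing at a time, follows [M21]. The effect of smoothing on sign changes is a classical theme of Sturm, Hurwitz and Schoenberg. The multiplication by $k$ in Lemma 2 is the device from Laguerre's proof of Descartes' rule of signs.

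## 2. Chambers and cyclic shifts

We may assume that $S$ is finite. Indeed, each assertion concerns at most two given elements of $\mathcal O$. Add to them an element of $\mathcal O_{\min}$, and a straight element in case (3). These elements all lie, and are conjugate, in some $W_J$ with $J$ finite. Since $\ell$ restricts to the length function of $W_J$, the assertion for $W_J$ implies the one for $W$.

### Standard facts

Let $E$ be the dual of the geometric representation of $W$. We regard roots as linear forms on $E$, so the simple roots $\alpha_s$ are coordinates on $E$. For a form $\lambda$ and an endomorphism $P$ of $E$, write $\lambda P=\lambda\circ P$.

The *walls* are the kernels of the roots. The *chambers* are the $W$-translates of $F=\{x:\alpha_s(x)>0\text{ for all }s\in S\}$. We use the following facts; see [Hum, §§5.3–5.8 and 5.13] or [AB, Chapter 2].

* **(F1)** Each root has a constant nonzero sign on each chamber, and proportional roots are equal up to sign. The group $W$ acts simply transitively on the chambers. The number $d(gF,hF)$ of walls separating $gF$ from $hF$ is $\ell(g^{-1}h)$.
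* **(F2)** The union of the closed chambers, called the Tits cone, is convex.
* **(F3)** The stabiliser of $z\in\overline F$ is $W_I$, where $I=\{s:\alpha_s(z)=0\}$. If also $z\in h\overline F$, then $h\in W_I$.
* **(F4)** If $s\in S$, $\ell(sus)=\ell(u)$ and $sus\ne u$, then $\ell(su)<\ell(u)$ or $\ell(us)<\ell(u)$. This is an immediate consequence of the exchange condition.

A point is *regular* if it lies in a chamber. By a *polytope* we always mean the convex hull of a finite nonempty set of regular points. A wall meeting a polytope separates two of these points, so a polytope meets only finitely many walls. By (F2), its points that lie on no wall are regular.

For every regular point $x$,
$$\inf\{|\alpha(x)|:\alpha\text{ a root}\}>0. \tag{2.1}$$
To see this, we may assume $x\in F$. A positive root $\alpha=\sum c_s\alpha_s$ has norm $1$ for the standard bilinear form, whose matrix entries are at most $1$. Hence $\sum c_s\ge1$, and $\alpha(x)\ge\min_s\alpha_s(x)$.

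### Generic pairs

Call a pair $(x,y)$ of regular points *generic* if its $2|S|$ coordinates are algebraically independent over $\mathbb Q$. For any chambers $C,D$, the open set $C\times D$ contains a generic pair.

The roots and the matrices of elements of $W$ have algebraic coefficients, because the numbers $\cos(\pi/m_{st})$ are algebraic. The same will hold for every real or complex linear form used below.

* **(G)** Let $(x,y)$ be generic, and let $\lambda,\mu$ be nonzero forms with algebraic coefficients. Then $\lambda(x)\neq0$ and $\lambda(y)\ne0$. If $\lambda$ and $\mu$ vanish at the same point of $[x,y]$, they are proportional.

The first claim is clear. In the second, $\lambda(x)\mu(y)-\lambda(y)\mu(x)=0$, and by algebraic independence this holds identically in $x$ and $y$.

### Conjugates as chambers

Fix $w\in\mathcal O$. For a chamber $C=gF$, put $w_C=g^{-1}wg$. Every element of $\mathcal O$ has this form, and $\ell(w_C)=d(C,wC)$.

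**Lemma 1.** *Let $C,D$ be chambers. Then $w_C\to w_D$ in each of the following cases.*

* *(a) $w_C$ is cyclically reduced, and $D$ meets $[x,wx]$ for some $x\in C$.*
* *(b) $d(C,D)=1$ and $\ell(w_C)=\ell(w_D)$.*

*Proof.* Write $C=gF$ and $D=ghF$, so that $w_D=h^{-1}w_Ch$.

(a) No wall separates $D$ from both $C$ and $wC$. Hence $d(C,D)+d(D,wC)=d(C,wC)$, that is, $\ell(h)+\ell(h^{-1}w_C)=\ell(w_C)$. So some reduced word for $w_C$ begins with a word for $h$. Move these letters to the end one at a time. Each word obtained is reduced, because $w_C$ is cyclically reduced.

(b) Here $h\in S$. By (F4), either $w_D=w_C$, or some reduced word for $w_C$ begins or ends with $h$. ∎

Fix positive rationals $p,q$ with $p+q=1$ such that the operator
$$T=q\cdot\mathrm{id}+p\,w$$
on $E$ is invertible. This excludes only finitely many $p$. We have $Tx\in[x,wx]$. Since $T$ is invertible with algebraic entries, it maps generic pairs to generic pairs; the images are regular by (F2) and (G).

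Lemma 1(a) and induction on $n$ now give the following. If $x\in C$ is a member of a generic pair and $C_n$ is the chamber containing $T^nx$, then
$$w_C\text{ cyclically reduced}\quad\Longrightarrow\quad w_C\to w_{C_n}\ \text{ for all }n\ge0. \tag{2.2}$$

## 3. Smoothing an orbit of roots

An *orbit* is a set of roots $\omega=\{\alpha w^k:k\in\mathbb Z\}$. If no root of $\omega$ vanishes at $z\in E$, define
$$\ell_\omega(z)=\#\{\beta\in\omega:\ \beta(z)>0>\beta(wz)\}.$$
Equivalently, put $a_k=\alpha(w^kz)$, and call $k$ a *descent* if $a_k>0>a_{k+1}$. Then $\ell_\omega(z)$ is the number of descents, with $k$ taken modulo $|\omega|$ when $\omega$ is finite.

This number depends only on the signs at $z$ of the roots in $\omega$. So it has a constant value $\ell_\omega(C)$ on each chamber $C$, and
$$\ell(w_C)=d(C,wC)=\sum_\omega\ell_\omega(C). \tag{3.1}$$
Replacing $z$ by $Tz$ replaces the sequence $a$ by the sequence $(Ta)_k=qa_k+pa_{k+1}$.

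We now attach to each orbit an integer $m_\omega$, which will be the value of $\ell_\omega$ after smoothing.

**Infinite orbits.** Let $z$ be regular. Only finitely many walls separate $z$ from $wz$, so $a_k$ has a constant sign for $k\ll0$ and a constant sign for $k\gg0$. These two *end signs* do not depend on $z$, because only finitely many walls separate any two regular points. Put $m_\omega=1$ if the end signs are $(+,-)$, in this order, and $m_\omega=0$ otherwise.

**Finite orbits.** Let $r=|\omega|$ and $\zeta=e^{2\pi i/r}$. The Fourier components
$$f_j=\frac1r\sum_{k=0}^{r-1}\zeta^{-jk}\,\alpha w^k\qquad(j\in\mathbb Z/r)$$
satisfy $\alpha=\sum_j f_j$ and $f_jw=\zeta^jf_j$, and $f_{-j}$ is the complex conjugate of $f_j$. Let $m_\omega$ be the least $j\ge0$ with $f_j\ne0$. It is at most $r/2$ and does not depend on the choice of $\alpha\in\omega$.

We call the roots of a finite orbit *periodic*, and write $\alpha^\circ=f_0$ for the mean of the orbit. A periodic root is *biased* if $\alpha^\circ\ne0$, that is, if $m_\omega=0$.

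**Settling.** Say that $\omega$ *settles* on a polytope $K$ if there is $n_0$ such that
$$\ell_\omega(T^nz)=m_\omega$$
for all $n\ge n_0$ and all $z\in K$ for which the left side is defined.

For a given $K$, *one $n_0$ serves for all the orbits that settle on $K$*. Indeed, all but finitely many orbits have no wall meeting the polytope $\operatorname{conv}(K\cup wK)$. For such an orbit and any $z\in K$, the sequence $a$ has constant sign. So $m_\omega=0$ and $\ell_\omega(T^nz)=0$ for every $n\geq 0$.

**Lemma 2.** *An infinite orbit settles on every polytope $K$.*

*Proof.* We start with an observation about real sequences indexed by $\mathbb Z$.

> $(*)$ If $a_k\ge c>0$ for all but finitely many $k$, then for all large $n$ every term of $T^na$ is positive.

Indeed, with $\pi_j=\binom njp^jq^{n-j}$,
$$(T^na)_k=\sum_{j=0}^n\pi_ja_{k+j}\ \ge\ c-\Big(\max_j\pi_j\Big)\sum_{i\in\mathbb Z}\max(c-a_i,0).$$
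The last sum is finite, and $\max_j\pi_j\to0$ as $n\to\infty$.

Now let $z\in K$, $a_k=\alpha(w^kz)$ and $b=T^na$. We shall prove some strict inequalities for $b$, valid for all large $n$. They are linear in $z$, so it suffices to prove them for the finitely many regular points spanning $K$. For those points, $|a_k|$ is bounded away from $0$ by (2.1).

If the two end signs agree, then $(*)$ applied to $a$ or $-a$ shows that every $b_k$ has that sign. So $b$ has no descent.

Suppose the end signs are $(-,+)$. Apply $(*)$ to the sequence obtained from $a$ by negating the terms with $k<0$. Since $b_k$ involves only $a_k,\dots,a_{k+n}$, this gives
$$b_k<0\quad(k<-n),\qquad b_k>0\quad(k\ge0). \tag{3.2}$$
Next apply $(*)$ to the sequence $a'_k=ka_k$. Using $j\binom{n+1}{j}=(n+1)\binom n{j-1}$, we get for every $k$
$$0<(T^{n+1}a')_k=k\,(Tb)_k+(n+1)p\,b_{k+1}=qk\,b_k+p(k+n+1)\,b_{k+1}. \tag{3.3}$$
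By (3.2), a descent $k$ of $b$ would satisfy $-n\le k<0$. Both terms on the right of (3.3) would then be negative. So $b$ has no descent.

If the end signs are $(+,-)$, apply the previous case to $-\alpha$. It shows that $b$ starts positive, ends negative, and never steps from a negative term to a positive one. If $b$ has no zero term, it therefore has exactly one descent. ∎

**Lemma 3.** *Let $\omega$ be an orbit of finite size $r$, and let $m=m_\omega$. If $m=r/2$, or if $f_m$ has no zero on the polytope $K$, then $\omega$ settles on $K$.*

*Proof.* If $m=r/2$, then $\alpha=f_m$ and $\alpha w=-\alpha$. So $r=2$, and $\ell_\omega=1=m$ wherever it is defined.

Suppose $m<r/2$. We have $f_jT=\tau_jf_j$ with $\tau_j=q+p\zeta^j$. Hence
$$\alpha(w^kT^nz)=\operatorname{Re}c_k,\qquad c_k=\sum_{m\le j\le r/2}e_j\,\tau_j^{\,n}\,\zeta^{jk}f_j(z),$$
where $e_j=1$ if $j\in\{0,r/2\}$ and $e_j=2$ otherwise. The number $|\tau_j|^2=p^2+q^2+2pq\cos(2\pi j/r)$ is strictly decreasing for $0\le j\le r/2$, and $|f_m|$ is bounded away from $0$ on $K$. So, as $n\to\infty$,
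$$c_k=e_m\tau_m^{\,n}\zeta^{mk}f_m(z)\,(1+o(1)),$$
uniformly in $k$ and $z\in K$.

If $m=0$, then $\tau_0=1$ and $f_0$ is real. So for large $n$ every $\operatorname{Re}c_k$ has the sign of $f_0(z)$, and there is no descent.

If $0<m<r/2$, then $c_{k+1}/c_k\to\zeta^m$ uniformly. So for large $n$, each step from $c_k$ to $c_{k+1}$ turns anticlockwise about $0$ through an angle in $(0,\pi)$. The total angle over one period is a multiple of $2\pi$ and tends to $2\pi m$, so it equals $2\pi m$ for large $n$. A step is a descent of the real parts exactly when it crosses the positive imaginary axis. This happens once per turn, so there are $m$ descents. ∎

## 4. Proof of part (1)

Call a chamber $C$ *optimal* if $\ell_\omega(C)=m_\omega$ for every orbit $\omega$.

Let $w_C$ be cyclically reduced, and let $x\in C$ be a member of a generic pair. By (G) and Lemmas 2 and 3, every orbit settles on $\{x\}$. So for large $n$ the chamber $C_n$ containing $T^nx$ is optimal. By (2.2) and (3.1),
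$$\ell(w_C)=\ell(w_{C_n})=\sum_\omega m_\omega .$$

Thus all cyclically reduced elements of $\mathcal O$ have the same length. The elements of $\mathcal O_{\min}$ are among them, so this length is the minimal one. Cyclic shifts never increase length, so every $u\in\mathcal O$ satisfies $u\to v$ for some cyclically reduced $v$. This proves (1). ∎

The argument also shows two things that we use below:

* if $C$ is optimal, then $w_C\in\mathcal O_{\min}$;
* every $u\in\mathcal O_{\min}$ satisfies $u\to w_C\to u$ for some optimal $C$.

## 5. Proof of parts (2) and (3)

A periodic sequence of nonzero terms with no descent has constant sign. Therefore
$$\text{on an optimal chamber, a biased root }\alpha\text{ has the same sign as }\alpha^\circ. \tag{5.1}$$
The next lemma says that biased roots are the only obstruction to cyclic shifts.

**Lemma 4.** *Let $C,D$ be optimal chambers. If every biased root has the same sign on $C$ as on $D$, then $w_C\to w_D$.*

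*Proof.* Take a generic pair $(x,y)\in C\times D$. We claim that every orbit settles on $[x,y]$. By Lemmas 2 and 3, it suffices to check that $f_m$ has no zero on $[x,y]$ when $\omega$ has finite size $r$ and $m=m_\omega<r/2$.

If $m=0$, then $f_0=\alpha^\circ$ has the same sign at $x$ and $y$, by (5.1) and the hypothesis. If $0<m<r/2$, then a zero of $f_m$ is also a zero of its complex conjugate $f_{-m}$. These two forms are not proportional, since they have different eigenvalues $\zeta^{\pm m}$ under $w$. By (G), there is no such zero on $[x,y]$. This proves the claim.

So for large $n$, every chamber meeting $[T^nx,T^ny]$ is optimal. This segment crosses finitely many walls, and by (G) it crosses them one at a time. Let $C_n$ and $D_n$ be the chambers containing its endpoints. Lemma 1(b) gives $w_{C_n}\to w_{D_n}$. By (2.2), $w_C\to w_{C_n}$ and $w_D\to w_{D_n}$. The last relation preserves length, so it can be reversed. ∎

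Moves of type (ii) will arise from the following situation. Write $\Delta(C,D)$ for the set of roots that are positive on $C$ and negative on $D$.

**Lemma 5.** *Let $w_C,w_D\in\mathcal O_{\min}$ and $z\in\overline C\cap\overline D$. Suppose that the set $\Psi$ of roots vanishing at $z$ is finite, and that $\Psi$ and $\Delta(C,D)$ are stable under $\alpha\mapsto\alpha w$. Then $w_C$ and $w_D$ are related by a move of type (ii). If $\mathcal O$ contains a straight element, then $w_C=w_D$.*

*Proof.* Translating by an element of $W$ and replacing $w$ by $w_C$, we may assume $C=F$. Write $D=hF$, so that $w_D=h^{-1}wh$. By (F3), the stabiliser of $z$ is a standard parabolic subgroup $W_I$, and $h\in W_I$.

For $v,v'\in W_I$, the closures of $vF$ and $v'F$ contain $z$. Hence
$$\text{every wall separating }vF\text{ from }v'F\text{ passes through }z. \tag{5.2}$$
In particular $\ell(v)\le|\Psi|$, so $W_I$ is finite. For $s\in I$ we have $\alpha_sw\in\Psi$, so the reflection $w^{-1}sw$ fixes $z$. Thus $w$ normalises $W_I$.

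If $\alpha\in\Delta(F,hF)$, then $\alpha w\in\Delta(F,hF)$, so $\alpha$ is positive on $wF$. Hence no wall separates $F$ from both $hF$ and $wF$, and
$$\ell(h^{-1}w)=d(hF,wF)=\ell(h)+\ell(w).$$
This proves the first assertion.

Now let $u\in\mathcal O$ be straight. We claim that if $w_B\in\mathcal O_{\min}$, then the wall of a periodic root cannot separate $B$ from $wB$. Suppose that it does, and that the root has period $r$. This wall does not separate $B$ from $w^rB$, so
$$\ell(w_B^{\,r})=d(B,w^rB)<\sum_{i=0}^{r-1}d(w^iB,w^{i+1}B)=r\,\ell(w_B)\le r\,\ell(u).$$
Writing $u=g^{-1}w_Bg$, we get $kr\,\ell(u)=\ell(u^{kr})\le k\,(r\,\ell(u)-1)+2\ell(g)$ for all $k\geq1$. This is false for large $k$, which proves the claim.

Write $B\equiv B'$ if no wall through $z$ separates the chambers $B$ and $B'$. This equivalence relation is preserved by $W_I$. The roots in $\Psi$ are periodic, so the claim gives $F\equiv wF$ and $hF\equiv whF$. Putting $h'=whw^{-1}\in W_I$, we obtain
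$$h'F\equiv h'wF=whF\equiv hF.$$
By (5.2), $h'=h$. Hence $w_D=w=w_C$. ∎

### Completion of the proof

By §4, it suffices to compare $w_C$ and $w_D$ for optimal chambers $C$ and $D$. Take a generic pair $(x,y)\in C\times D$.

**Step 1: an averaged segment.** The periodic roots span a finite-dimensional space, so they have a common period $N\geq1$. Let $K$ be the polytope spanned by the points $w^kx$ and $w^ky$ with $0\le k<N$. By Lemma 2, we can fix $n$ such that $\ell_\omega=m_\omega$ on $T^nK$, wherever defined, for every infinite orbit $\omega$. Put
$$P=T^n\cdot\frac1N\sum_{k=0}^{N-1}w^k,\qquad z_t=P\big((1-t)x+ty\big)\in T^nK\qquad(0\le t\le1).$$
The operator $P$ commutes with $w$, and $\alpha P=\alpha^\circ$ for every periodic root $\alpha$.

The triangle with vertices $x,z_0,z_1$ lies in a polytope, so it meets only finitely many walls. In particular, the set $\Phi_0$ of roots $\alpha$ with $\alpha P=0$ is finite. It is also $w$-stable, so it consists exactly of the periodic roots that are not biased.

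Call $t$ *critical* if some root outside $\Phi_0$ vanishes at $z_t$. By (G), no root outside $\Phi_0$ vanishes at $z_0$ or $z_1$. So there are finitely many critical values, all in $(0,1)$.

For non-critical $t$, let $B_t$ be the chamber containing $(1-\varepsilon)z_t+\varepsilon x$ for all small $\varepsilon>0$. Then $z_t\in\overline{B_t}$, and the sign of a root $\alpha$ on $B_t$ is that of
$$\alpha(z_t)\ \text{ if }\alpha\notin\Phi_0,\qquad\qquad\alpha(x)\ \text{ if }\alpha\in\Phi_0. \tag{5.3}$$
Thus $B_t$ changes only at critical values.

**Step 2: each $B_t$ is optimal.** We check each orbit $\omega$, using (5.3).

* If $\omega$ is infinite, then $\ell_\omega(B_t)=\ell_\omega(z_t)=m_\omega$, by the choice of $n$.
* If $\omega$ consists of biased roots, they all take the same value at $z_t$. So $\ell_\omega(B_t)=0=m_\omega$.
* If $\omega\subseteq\Phi_0$, then $\ell_\omega(B_t)=\ell_\omega(C)=m_\omega$.

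For a biased root $\alpha$ we have $\alpha(z_0)=\alpha^\circ(x)$ and $\alpha(z_1)=\alpha^\circ(y)$. So (5.1) and Lemma 4 give $w_C\to w_{B_0}$ and $w_{B_1}\to w_D$.

**Step 3: crossing a critical value $t$.** Let $B_-$ and $B_+$ be the chambers just before and just after $t$. Both closures contain $z_t$. Let $\Psi$ be the finite set of roots vanishing at $z_t$. By (5.3),
$$\Delta(B_-,B_+)=\{\alpha\in\Psi:\ \alpha(z_0)>0\}.$$

If $\Psi$ contains no biased root, then $w_{B_-}\to w_{B_+}$ by Lemma 4.

Suppose that $\Psi$ contains a biased root $\beta$, and let $\alpha\in\Psi$. The forms $\alpha P$ and $\beta P=\beta^\circ\neq0$ vanish at the same point of $[x,y]$. By (G), $\alpha P$ is a multiple, possibly zero, of the $w$-invariant form $\beta^\circ$. Hence $(\alpha w)P=\alpha Pw=\alpha P$, so $\alpha w$ and $\alpha$ agree on the whole segment $[z_0,z_1]$. It follows that $\Psi$ and $\Delta(B_-,B_+)$ are $w$-stable, and Lemma 5 applies.

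Altogether, $w_C$ is joined to $w_D$ by length-preserving cyclic shifts and the moves of Lemma 5. This proves (2). If $\mathcal O$ contains a straight element, the moves of Lemma 5 do not change the element. This proves (3). ∎

## 6. Three consequences of the proof

**The minimal length.** Section 4 gives, in every Coxeter group,
$$\min_{g\in W}\ell(g^{-1}wg)=\sum_\omega m_\omega .$$
For finite $W$, formulas for this minimum in terms of eigenspaces are in [HN12, §2] and [Mal].

**Elliptic classes.** If $w$ has no biased root, Lemma 4 shows that any two elements of $\mathcal O_{\min}$ are related by cyclic shifts. This applies whenever $w$ fixes no nonzero vector of the geometric representation. For finite $W$, it recovers the known result on elliptic classes ([GP00, Theorem 3.2.7], [HN12, §4]).

**Longest elements suffice.** In the second case of Step 3, normalise so that $B_-=F$, and let $w_I$ be the longest element of the stabiliser $W_I$ of $z_t$. Passing from $F$ to $w_IF$ reverses the signs of exactly the roots in $\Psi$. Negating a periodic sequence preserves its number of descents, so $w_IF$ is optimal. Each biased root has the same sign on $w_IF$ as on $B_+$, so Lemma 4 gives $w_Iww_I\to w_{B_+}$.

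Thus $\mathcal O_{\min}$ is connected by cyclic shifts together with the moves $u\mapsto w_Iuw_I$, where $W_I$ is finite and normalised by $u$. This is the connectedness of the structural conjugation graph, first proved in [M25]. That paper also computes the graph, which we do not.
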